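\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{questionx}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\del}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kb}{\bar{k}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\bm{g}}
\DeclareMathOperator{\HH}{H}
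\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}

\title[The realizability problem for support varieties]{The realizability problem for cohomological support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies which varieties occur as the cohomological support of a complex over a noetherian local ring $R$. The main result proves a conjecture of Briggs, Grifo, and Pollitz for all $R$, in a stronger form: every irreducible component of the support of a nonzero complex has dimension at least the complete intersection defect of $R$. In particular, the origin is a support only when $R$ is complete intersection. The proof combines big Cohen--Macaulay modules with a local obstruction to realizability. The same obstruction gives the least dimension of a support over any ring defined by monomials, and a complete solution of the realizability problem when the monomials are quadratic. We also show that for general monomials the problem contains the graded small Cohen--Macaulay problem, and that every nonzero conical variety, multiplied by affine $3$-space, is the support of a ring.
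\end{abstract}

\maketitle

\section*{Introduction}

Cohomological support varieties entered local algebra in 1989, when Avramov~\cite{Avr} defined them for modules over complete intersections. Jorgensen~\cite{Jor} and Pollitz~\cite{Pol19,Pol21} later extended the theory to all local rings. To describe it, let $R$ be a commutative noetherian local ring with residue field $k$, and write $\widehat R=Q/I$ with $(Q,\m)$ regular and $I\subseteq\m^2$. Let $E$ be the Koszul complex over $Q$ on a minimal generating set $f_1,\ldots,f_n$ of $I$. For an $R$-complex $M$ with finitely generated homology, $\Ext_E(\widehat M,k)$ is a finitely generated graded module over a polynomial ring $k[\chi_1,\ldots,\chi_n]$. Its support is a conical variety $\V_R(M)\subseteq\A^n$, made up of the directions $a$ for which $\widehat M$ has infinite projective dimension over the hypersurface defined by $\sum a_if_i$. A variety of this form is called \emph{realizable} over $R$. The \emph{realizability problem} \cite{BGP24,BGP25} is the following.

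\begin{questionx}\label{question}
Given $R$, which conical varieties in $\A^n$ are realizable over $R$?
\end{questionx}

Hypersurfaces are realizable over every ring \cite[Theorem~3.3.4]{Pol19}, and the full answer is known at two extremes:
\begin{itemize}
\item if $R$ is complete intersection, then every conical variety is realizable \cite{AI07,Ber};
\item if $R$ is Golod, then only $\A^n$ and the hypersurfaces are realizable \cite[Theorem~4.1]{BGP24}.
\end{itemize}
Briggs, Grifo, and Pollitz conjectured that the origin is realizable only over complete intersections \cite[Conjecture~5.1]{BGP25}. They also proposed a numerical form of the conjecture \cite[Remark~5.2]{BGP25}, namely that every nonempty support has dimension at least the \emph{complete intersection defect}
\[
\cid(R)=n-\height(I)\,.
\]
They proved this for Cohen--Macaulay rings \cite[Corollary~2.8]{BGP24} and for rings defined by monomials \cite[Theorem~5.3]{BGP25}. Earlier, Pollitz had shown that the origin is the support of a \emph{module} only over a complete intersection \cite[Theorem~B]{Pol21}. Our main result establishes both forms of the conjecture for every local ring, and the bound holds for each component separately.

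\begin{introthm}\label{thmA}
Let $R$ be a noetherian local ring, and let $M$ be an $R$-complex with $\HH(M)$ nonzero and finitely generated.
\begin{enumerate}
\item Every irreducible component of $\V_R(M)$ has dimension at least $\cid(R)$.
\item If $I$ is unmixed and $R$ is not complete intersection, then every irreducible component of $\V_R(M)$ has dimension at least $\cid(R)+1$.
\item If $\dim\V_R(M)=\cid(R)$, then $\Ext_E(\widehat M,k)$ is a Cohen--Macaulay $k[\chi_1,\ldots,\chi_n]$-module.
\end{enumerate}
In particular, $R$ is complete intersection if and only if the origin is realizable over $R$, if and only if every conical variety in $\A^n$ is realizable over $R$.
\end{introthm}

The earlier bounds come from the Loewy length of a model of $\widehat R\otimes^{\mathsf L}_Qk$. For a general ring they involve the depth of $R$ in place of its dimension \cite[Theorem~A]{BGP24}, and they can be vacuous. We instead test one linear subspace $W\subseteq\A^n$ at a time. Such a subspace determines a Koszul complex $E'$ on $\dim W$ elements of $I$, and we call $W$ \emph{negligible} if the one-dimensional space $\Ext_{E'}(k,E')$ maps to zero in $\Ext_{E'}(k,\widehat R)$. Theorem~\ref{t_obstruction} says that no translate of a negligible subspace meets a support in an isolated point. We then use big Cohen--Macaulay modules, which exist by work of Hochster~\cite{Hoc75} and Andr\'e~\cite{And}, to prove that every subspace of dimension greater than $\height(I)$ is negligible. This second step is modeled on the proof of the canonical element theorem from big Cohen--Macaulay modules \cite{Hoc83}, and it refines a theorem of Bruns~\cite{Bru93} on products in Koszul homology; see Remark~\ref{r_bruns}.

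Negligible subspaces constrain the position of a support as well as its dimension, and sometimes they are the only constraint. Suppose that the $f_i$ are monomials in a regular sequence. A subset $J$ of $[n]=\{1,\ldots,n\}$ is an \emph{induced matching} if the $f_j$ with $j\in J$ are pairwise coprime and no other $f_i$ divides their product. The induced matchings form a simplicial complex $\Delta$. Let $W_J\subseteq\A^n$ be the coordinate subspace spanned by the basis vectors indexed by $J$. We call a closed subset $V\subseteq\A^n$ \emph{admissible} if, for each $J\notin\Delta$, no translate of $W_J$ meets $V$ in an isolated point.

\begin{introthm}\label{thmB}
Assume that $I$ is minimally generated by $n$ monomials in a regular sequence of $Q$.
\begin{enumerate}
\item Every realizable variety is admissible.
\item Every admissible linear subspace defined over $k$ is realizable. The least dimension of a realizable variety is $n-\nu$, where $\nu$ is the largest size of an induced matching.
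\item If the monomials are quadratic, or more generally if $\Delta$ is a flag complex, then a conical variety is realizable if and only if it is admissible.
\end{enumerate}
\end{introthm}

Part (3) answers Question~\ref{question} for a large class of rings lying between the two known extremes, and part (2) settles a question left open in \cite[Example~5.5]{BGP25}. We do not answer Question~\ref{question} for all monomial rings. The next result explains why: the general case contains the graded version of Hochster's problem on small Cohen--Macaulay modules.

\begin{introthm}\label{thmC}
Let $k$ be algebraically closed, let $2\les c<m$, and set
\[
R=k[\![x_1,\ldots,x_m]\!]\big/\big((x_1^2,\ldots,x_m^2)+(x_1,\ldots,x_m)^{c+1}\big)\,,
\]
with the squares listed first among the $n=m+r$ monomial relations. Let $V\subseteq\A^m$ be an irreducible conical variety of codimension $c$. Then $V\times\A^r$ is admissible, and it is realizable over $R$ if and only if $V$ is the support of a finitely generated graded Cohen--Macaulay $k[\chi_1,\ldots,\chi_m]$-module. In positive characteristic, this holds if and only if the coordinate ring of $V$ has a nonzero finitely generated graded maximal Cohen--Macaulay module.
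\end{introthm}

In characteristic zero, Anghel~\cite{Ang} has found graded domains with no graded maximal Cohen--Macaulay module; see \cite{OAI} for a complete local example. Theorem~\ref{thmC} allows modules on thickenings of $V$, and we do not decide whether these always exist.

Finally, one can let the ring vary and ask which varieties have the form $\V_R(R)$. This has been studied for rings of small codepth \cite{Pol21}, and for rings defined by at most six monomials and some infinite families of monomial rings \cite{BGP25,FFK,Gin}. Up to a small affine factor, there is no restriction at all.

\begin{introthm}\label{thmD}
Let $k$ be algebraically closed, and let $V\neq\{0\}$ be a conical variety in $\A^m$. For each $r\ges3$ there is a complete local ring $R$, with residue field $k$ and $m+r$ defining relations, such that $\V_R(R)=V\times\A^r$.
\end{introthm}

Some factor is needed, since for $n=2$ the variety $\V_R(R)$ is either the origin or the plane \cite[Example~2.9]{BGP25}.

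\section{Background}\label{s_background}

Throughout, $R$ is a commutative noetherian local ring with residue field $k$, and $\widehat R=Q/I$, where $(Q,\m)$ is a complete regular local ring of dimension $q$ and $I\subseteq\m^2$. We fix minimal generators $f_1,\ldots,f_n$ of $I$ and an algebraic closure $\kb$ of $k$, and set
\[
E=Q[e_1,\ldots,e_n\mid\del e_i=f_i]\,,\qquad\Lambda=E\otimes_Q\kb\,,\qquad\cS=\kb[\chi_1,\ldots,\chi_n]\,.
\]
Gradings are homological, so $|\chi_i|=-2$. We identify $\A^n=\kb^n$ with $\Lambda_1$ by sending $a$ to $e_a=\sum a_ie_i$. A \textbf{conical variety} is a nonempty subset of $\A^n$ cut out by homogeneous polynomials with coefficients in $k$. A dg module over an algebra over a field is \textbf{finite} if it is finite dimensional.

\begin{chunk}\label{c_twist}
Let $P$ be a $\mathbb Z/2$-graded complex of finite free modules over a regular local ring. If $P$ is exact, then its cycles are arbitrarily high syzygies, hence free, so $P$ is contractible. Conversely, if the reduction of $P$ to the residue field is exact, then so is $P$, by Nakayama's lemma applied along a regular system of parameters.

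For a finite dg $\Lambda$-module $N$, set
\[
\cC(N)=\Big(\cS\otimes_{\kb}N,\ \del+\sum\chi_ie_i\Big)\qquad\text{and}\qquad\V(N)=\{a\in\A^n:\HH(N,\del+e_a)\neq0\}\,.
\]
By the previous paragraph, $\V(N)$ is the support of the graded $\cS$-module $\HH(\cC(N))$. Likewise, the homology of the restriction of $\cC(N)$ to an affine subspace has support equal to the intersection of that subspace with $\V(N)$.
\end{chunk}

\begin{chunk}\label{c_model}
Fix a resolution $G$ of $\widehat R$ by a graded-commutative dg $E$-algebra that is a bounded complex of finite free $Q$-modules; a soft truncation of a Tate resolution will do. Then
\[
A=G\otimes_Q\kb
\]
is a finite dimensional graded-commutative dg $\Lambda$-algebra.

Let $M$ be an $R$-complex with $\HH(M)$ nonzero and finitely generated. Truncating a semifree resolution of $\widehat M$ over $G$ gives a dg $G$-module $F\simeq\widehat M$ that is a bounded complex of finite free $Q$-modules. Thus $N_M=\Hom_Q(F,\kb)$ is a finite dg $A$-module. By \cite[2.1 and Proposition~2.8]{BGP25},
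\[
\Ext_E(\widehat M,k)\otimes_k\kb\cong\HH(\cC(N_M))\qquad\text{and}\qquad\V_R(M)=\V(N_M)=\V(F\otimes_Q\kb)\,.
\]
These formulas only use the dg $E$-module structure of $F$. If $k=\kb$ and $a\neq0$, then $a$ lies in $\V_R(M)$ if and only if $\widehat M$ has infinite projective dimension over $Q/(f_a)$, where $f_a=\sum\tilde a_if_i$ for lifts $\tilde a_i\in Q$ of the $a_i$; see \cite[2.5]{BGP25}.
\end{chunk}

\begin{chunk}\label{c_basechange}
There is a flat local map $Q\to\widetilde Q$ to a complete regular local ring with maximal ideal $\m\widetilde Q$ and residue field $\kb$. Extending scalars along it does not change $\Lambda$, $A$, $N_M$, or $\height(I)$. It also preserves unmixedness of $I$, as the fibers are Cohen--Macaulay. We use this extension whenever we wish to assume $k=\kb$.
\end{chunk}

Let $K^Q=Q[y_1,\ldots,y_q\mid\del y_j=z_j]$ be the Koszul complex on a regular system of parameters of $Q$.

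\begin{lemma}\label{l_koszul}
Assume $k=\kb$. Let $X$ be a bounded dg $E$-module, and let $F\to X$ be a quasi-isomorphism of dg $E$-modules with $F$ a bounded complex of finite free $Q$-modules. For $a\in\A^n$, write $f_a=\sum c_jz_j$ and set $\zeta=\sum\tilde a_ie_i-\sum c_jy_j$. Then
\[
\HH(F\otimes_Qk,\del+e_a)\cong\HH(X\otimes_QK^Q,\del+\zeta)\,.
\]
In particular:
\begin{enumerate}
\item if $\m X=0$ and $X$ is finite, then $\V(F\otimes_Qk)=\V(X)$;
\item if $X$ is a finitely generated $\widehat R$-module, then whether $a$ lies in its support variety depends only on the class of $f_a$ modulo $\m\ann_Q(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\zeta$ is a cycle in $E\otimes_QK^Q$ that maps to $e_a$ in $\Lambda$. Consider the quasi-isomorphisms
\[
F\otimes_Qk\longleftarrow F\otimes_QK^Q\longrightarrow X\otimes_QK^Q
\]
of bounded dg $E\otimes_QK^Q$-modules. Their cones stay exact when $\zeta$ is added to the differential. Indeed, the lowest degree component of a $(\del+\zeta)$-cycle is a $\del$-cycle, so it can be removed by subtracting a $(\del+\zeta)$-boundary, and this process terminates. This gives the isomorphism.

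For (1), choose the $c_j$ in $\m$; then the complex on the right is a direct sum of shifts of $(X,\del+e_a)$. For (2), the $e_i$ act as zero on $X$, and the complex on the right depends only on the $c_j$ modulo $\ann_Q(X)$.
\end{proof}

Part (2) is a form of a result of Avramov and Iyengar~\cite{AI18}.

\section{An obstruction to realizability}\label{s_obstruction}

\begin{definition}\label{d_negligible}
Let $W\subseteq\A^n=\Lambda_1$ be a linear subspace with basis $\epsilon_1,\ldots,\epsilon_w$. Let $\Lambda_W$ be the subalgebra of $\Lambda$ that it generates, and set $\omega=\epsilon_1\cdots\epsilon_w$. We say that $W$ is \textbf{negligible} if the map
\[
\Ext_{\Lambda_W}(\kb,\Lambda_W)\longrightarrow\Ext_{\Lambda_W}(\kb,A)
\]
is zero. This depends only on the morphism $\Lambda\to A$ in the derived category of $\Lambda$, so it is independent of $G$.

The source of this map is spanned by the class of $1\mapsto\omega$. The standard resolution of $\kb$ over $\Lambda_W$ identifies the target with the homology of $A[t_1,\ldots,t_w]$, where $|t_i|=-2$, under the differential $\del+\sum t_i\epsilon_i$. So $W$ is negligible exactly when there is $\beta(t)\in A[t_1,\ldots,t_w]$ of degree $w+1$ with
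\begin{equation}\label{e_beta}
\Big(\del+\sum t_i\epsilon_i\Big)\beta(t)=\omega\,.
\end{equation}
The zero subspace is not negligible, since $\HH_0(A)\neq0$.
\end{definition}

\begin{proposition}\label{p_torsion}
Let $W$ be negligible, let $N$ be a finite dg $A$-module, and let $a\in\A^n$. Set $O=\kb[\![t_1,\ldots,t_w]\!]$ and consider the $\mathbb Z/2$-graded complex
\[
P=\big(O\otimes_{\kb}N,\ D(t)\big)\qquad\text{where}\qquad D(t)=\del+e_a+\sum t_i\epsilon_i\,.
\]
If $\HH(P)/t_1\HH(P)$ has finite length, then $t_1$ is a nonzerodivisor on $\HH(P)$.
\end{proposition}

\begin{proof}
Set $L_0=O$, and define $O$-modules $L_1,\ldots,L_w$ by the exact sequences
\begin{equation}\label{e_L}
0\longrightarrow L_{j-1}\longrightarrow L_{j-1}[t_j^{-1}]\longrightarrow L_j\longrightarrow0\,.
\end{equation}
Thus $L_j$ is free over $\kb[\![t_{j+1},\ldots,t_w]\!]$ on the monomials $t_1^{-u_1}\cdots t_j^{-u_j}$ with all $u_i\ges1$. Tensoring \eqref{e_L} with $P$ gives connecting maps
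\[
\delta_j\colon\HH(L_j\otimes_OP)\longrightarrow\HH(L_{j-1}\otimes_OP)\,.
\]
The image of $\delta_1$ is the $t_1$-power torsion submodule of $\HH(P)$. We show that $\delta_j$ is bijective for $j\ges2$ and that $\delta_1\cdots\delta_w=0$; together these prove the proposition.

Let $j\ges2$, and let $\p$ be a prime of $O$ with $t_j\notin\p$. If $t_1\notin\p$, then $(L_{j-1})_\p=0$. If $t_1\in\p$, then $\HH(P)_\p=0$ by hypothesis, so $P_\p$ is contractible by \ref{c_twist}. Hence $L_{j-1}[t_j^{-1}]\otimes_OP$ is exact, and $\delta_j$ is bijective.

Next we compute the connecting maps. Sorting terms by the sign of the exponent of $t_j$ splits \eqref{e_L} over $\kb$. The splitting commutes with $t_i$ for $i\neq j$, and it fails to commute with $t_j$ by the map $\res_j\colon L_j\to L_{j-1}$ that extracts the coefficient of $t_j^{-1}$. So $\delta_j$ is induced by $\res_j\otimes\,\epsilon_j$. It follows that $\delta_1\cdots\delta_w$ is induced by
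\[
\res\otimes\,\omega\colon L_w\otimes_{\kb}N\longrightarrow O\otimes_{\kb}N\,,
\]
where $\res\colon L_w\to\kb\subseteq O$ extracts the coefficient of $(t_1\cdots t_w)^{-1}$.

Let $s=s_1,\ldots,s_w$ be a second set of variables, and choose $\beta$ as in \eqref{e_beta}. We have $D(t)=D(s)+\sum(t_i-s_i)\epsilon_i$. Since $A$ is graded-commutative, the Leibniz rule and \eqref{e_beta} give an identity of operators on $N[t,s]$:
\begin{equation}\label{e_homotopy}
D(t)\circ\beta(t-s)=\omega+(-1)^{w+1}\beta(t-s)\circ D(s)\,.
\end{equation}
Expand $\beta(t-s)=\sum_{u,v}t^us^v\beta_{uv}$ with $\beta_{uv}\in A$, and define
\[
h\colon L_w\otimes_{\kb}N\longrightarrow O\otimes_{\kb}N\qquad\text{by}\qquad h(\varphi\otimes x)=\sum_{u,v}\res(t^v\varphi)\,t^u\otimes\beta_{uv}x\,.
\]
Apply \eqref{e_homotopy} to $\kb[t]\otimes L_w\otimes N$, with $s_i$ acting as multiplication by $t_i$ on the factor $L_w$, and then apply $\res$ to that factor. The result is
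\[
D\circ h=\res\otimes\,\omega+(-1)^{w+1}h\circ D\,.
\]
So $\res\otimes\,\omega$ takes cycles to boundaries, and $\delta_1\cdots\delta_w=0$.
\end{proof}

\begin{theorem}\label{t_obstruction}
Let $N$ be a finite dg $A$-module.
\begin{enumerate}
\item If $W$ is negligible, then no translate of $W$ meets $\V(N)$ in an isolated point.
\item Suppose that every subspace of $\A^n$ of dimension $c+1$ is negligible. Then every irreducible component of $\V(N)$ has codimension at most $c$. If $\V(N)$ has codimension exactly $c$, then $\HH(\cC(N))$ is a Cohen--Macaulay $\cS$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $a$ is isolated in $\V(N)\cap(a+W)$, then by \ref{c_twist} the module $\HH(P)$ of Proposition~\ref{p_torsion} is nonzero and has finite length. This contradicts the proposition.

(2) Let $Z$ be a component of codimension greater than $c$, and let $a\in Z$ lie on no other component. By Noether normalization, there is a subspace $W$ of dimension $c+1$ whose translates meet $Z$ in finite sets. Then $a$ is isolated in $\V(N)\cap(a+W)$, contradicting (1).

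Now suppose that $\V(N)$ has dimension $d=n-c$. Choose linear forms $s_1,\ldots,s_d$ whose common zero set $W_0$ meets $\V(N)$ only at the origin. Then $\HH(\cC(N))$ is finitely generated over $\cS'=\kb[s_1,\ldots,s_d]$, and it suffices to prove that it is free. As a graded $\cS'$-module, $\cC(N)$ is free, bounded above, and degreewise finite. So it is the direct sum of a contractible dg $\cS'$-module and a dg module $C'$ that is free and whose differential has entries in $(s_1,\ldots,s_d)$. We show that this differential is zero.

If it is not, choose a nonzero point $b\in\kb^d$ at which one of its entries does not vanish, and specialize $s_i$ to $b_it_1$. We obtain a dg module $C''$, free over $\kb[t_1]$, whose differential is nonzero and divisible by $t_1$. Write a nonzero homogeneous boundary as $t_1^jx$ with $x\notin t_1C''$. Then $x$ represents a nonzero $t_1$-power torsion class in $\HH(C'')$. On the other hand, $C''$ has the same homology as the restriction of $\cC(N)$ to the subspace
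\[
W=\{a\in\A^n:(s_1(a),\ldots,s_d(a))\in\kb b\}\,.
\]
This subspace has dimension $c+1$, and $W_0$ is its hyperplane $t_1=0$. Completing at the origin contradicts Proposition~\ref{p_torsion} with $a=0$.
\end{proof}

\section{Big Cohen--Macaulay modules and the complete intersection defect}\label{s_bigcm}

\begin{chunk}\label{c_bigcm}
Every complete local domain has a \textbf{big Cohen--Macaulay module}: a module $B$, not necessarily finitely generated and not equal to its product with the maximal ideal, on which a system of parameters is a regular sequence. This is due to Hochster~\cite{Hoc75} in equal characteristic and to Andr\'e~\cite{And} in mixed characteristic. The local cohomology of $B$ is nonzero in the dimension of the ring and zero in all other degrees.

We also use local duality. Write $(-)^\vee$ for the Matlis dual over $Q$. Since $Q$ is complete and regular, the Matlis dual of its \v Cech complex is quasi-isomorphic to $\Sigma^qQ$. By adjunction there are isomorphisms
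\[
\Ext_Q^{q-i}(X,Q)\cong\HH^i_\m(X)^\vee\,,
\]
natural in $X$ on the whole derived category of $Q$, with no finiteness hypothesis.
\end{chunk}

\begin{lemma}\label{l_key}
Assume $k=\kb$, and let $W\subseteq\A^n$ be a subspace of dimension $w$. Lift a basis of $W$ to $E_1$, and let $\g=g_1,\ldots,g_w\in I$ be the boundaries of the lifts. Then $W$ is negligible provided that there is a prime $\p\supseteq(\g)$ of $Q$ satisfying one of the following conditions:
\begin{enumerate}
\item $\height(\p)<w$;
\item $\height(\p)=w$, the sequence $\g$ is regular, and $((\g):\p)\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E'\subseteq E$ be the Koszul complex on $\g$, and let $\pi\colon E'\to Q/I$ be the augmentation. The dg algebra $E'\otimes_QK^Q$ is quasi-isomorphic to $\Lambda_W$. For a dg $E'$-module $X$, self-duality of $K^Q$ gives isomorphisms of dg $E'\otimes_QK^Q$-modules
\[
X\otimes_QK^Q\cong\Sigma^q\Hom_Q(K^Q,X)\cong\Sigma^q\Hom_{E'}(E'\otimes_QK^Q,X)\,.
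\]
By adjunction, $\Ext_{\Lambda_W}(k,X\otimes^{\mathsf L}_Qk)$ is naturally isomorphic to a shift of $\Ext_{E'}(k,X)$. So $W$ is negligible if and only if $\pi$ induces the zero map
\[
\Ext_{E'}(k,E')\longrightarrow\Ext_{E'}(k,Q/I)\,.
\]

Self-duality of $E'$ gives natural isomorphisms $\Ext^i_{E'}(X,E')\cong\Ext_Q^{i+w}(X,Q)$. In particular, $\Ext_{E'}(k,E')$ is one-dimensional and lies in degree $q-w$. Set $h=\height(\p)$ and $d=q-h$, and let $B$ be a big Cohen--Macaulay module over $Q/\p$. We claim that a generator of $\Ext_{E'}(k,E')$ factors through $B$.

By \ref{c_bigcm} we have $\mathsf R\Gamma_\m B\simeq\Sigma^{-d}\HH^d_\m(B)$, and the torsion module $\HH^d_\m(B)$ has a nonzero socle element. Such an element defines a morphism
\[
\xi\colon k\longrightarrow\HH^d_\m(B)\simeq\Sigma^d\mathsf R\Gamma_\m B\longrightarrow\Sigma^dB
\]
in the derived category of $Q/\p$, and $\xi$ induces an injection on $\HH^0_\m$. By local duality, composition with $\xi$ is a surjection $\Ext^h_Q(B,Q)\to\Ext^q_Q(k,Q)$. Restrict $\xi$ along $E'\to Q/\p$. We conclude that there is a class
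\[
\eta\in\Ext^{h-w}_{E'}(B,E')
\]
such that $\eta\xi$ generates $\Ext_{E'}(k,E')$, as claimed. It is now enough to show that $\pi\eta=0$.

In case (1), the class $\pi\eta$ lies in $\Ext^{h-w}_{E'}(B,Q/I)$. This group is zero because $h-w<0$, both arguments are concentrated in degree zero, and $E'$ is nonnegatively graded. In case (2) we have $E'\simeq Q/(\g)$, so $\eta$ is a homomorphism of modules $B\to Q/(\g)$. Its image is killed by $\p$, and so it is contained in $I/(\g)$. Again $\pi\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \ref{c_basechange} we may assume $k=\kb$. Set $h=\height(I)$, and choose a prime $\p\supseteq I$ of height $h$. By Lemma~\ref{l_key}(1), every subspace of dimension $h+1$ is negligible. Parts (1) and (3) follow from Theorem~\ref{t_obstruction}(2), applied to $N_M$ with $c=h$.

For (2) it suffices, by the same theorem, to show that every subspace $W$ of dimension $h$ is negligible. Let $\g$ be as in Lemma~\ref{l_key}. If $\g$ is not regular, then case (1) of the lemma applies. Otherwise $C=Q/(\g)$ is Gorenstein, and $J=I/(\g)$ is nonzero because $R$ is not complete intersection. As $I$ is unmixed, the associated primes of $C/J$ are minimal primes of $C$. The localizations of $C$ at these primes are artinian Gorenstein, so $J=(0:_C(0:_CJ))$. Let $\p$ be an associated prime of the module $J$. It is a minimal prime of $C$ containing $(0:_CJ)$, and hence
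\[
(0:_C\p)\subseteq(0:_C(0:_CJ))=J\,.
\]
Thus case (2) of the lemma applies.

Finally, if the origin is realizable, then $\cid(R)=0$ by (1), so $R$ is complete intersection. Over a complete intersection every conical variety is realizable, by \cite{AI07,Ber}.
\end{proof}

\begin{remark}\label{r_bruns}
Setting $t=0$ in \eqref{e_beta} shows that if $W$ is negligible, then $\omega$ is a boundary in $A$. So Lemma~\ref{l_key} implies that products of more than $\height(I)$ classes of degree one vanish in the Koszul homology of $R$, which Bruns proved for rings containing a field \cite{Bru93}. The vanishing of these products would not suffice for our purposes. For instance, when $n=2$, the dg algebra $\Lambda[z\mid\del z=e_1e_2]$ has $e_1e_2=0$ in homology, and yet its support is the origin.
\end{remark}

\section{The realizability problem for monomial rings}\label{s_monomial}

In this section $f_1,\ldots,f_n$ are monomials in a regular sequence of $Q$. Divisibility and coprimality are read off from the exponents, and $f_J$ denotes the least common multiple of the $f_j$ with $j\in J$. Let $\Delta$ be the set of induced matchings. It is closed under taking subsets, and it contains all singletons because the generators are minimal. Recall that $\Delta$ is \textbf{flag} if its minimal nonfaces all have two elements. This holds when the $f_i$ are quadratic: a quadratic monomial that divides a product of pairwise coprime monomials divides the product of at most two of them.

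\begin{chunk}\label{c_taylor}
We take $G$ to be the Taylor resolution \cite{Tay}; see \cite[Section~3]{BGP25}. It has a basis $\{b_J:J\subseteq[n]\}$, and $e_i$ maps to $b_{\{i\}}$. In $G\otimes_Qk$ one has
\[
\del b_J=\sum_{j\in J,\ f_j\mid f_{J\smallsetminus j}}\pm\,b_{J\smallsetminus j}\qquad\text{and}\qquad
b_Jb_L=\begin{cases}\pm\,b_{J\cup L}&\text{if $f_J$ and $f_L$ are coprime,}\\0&\text{otherwise,}\end{cases}
\]
where the sign in the product is the same as in the exterior algebra. Write $e_J=\prod_{j\in J}e_j$, and let
\[
\Lambda_\Delta=(E\otimes_Qk)/(e_J:J\notin\Delta)
\]
be the exterior face ring of $\Delta$, with zero differential.
\end{chunk}

\begin{lemma}\label{l_nonface}
If $J\notin\Delta$, then $W_J$ is negligible.
\end{lemma}

\begin{proof}
If the $f_j$ with $j\in J$ are not pairwise coprime, then $e_J$ maps to zero in $A$, and $\beta=0$ solves \eqref{e_beta}. Otherwise $e_J$ maps to $b_J$, and $f_i$ divides $f_J$ for some $i\notin J$. No $f_j$ with $j\in J$ divides $f_{(J\cup i)\smallsetminus j}$, since by coprimality it would then divide $f_i$. So $\del b_{J\cup i}=\pm b_J$. Also $e_jb_{J\cup i}=0$ for $j\in J$. Hence $\beta=\pm b_{J\cup i}$ solves \eqref{e_beta}.
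\end{proof}

\begin{lemma}\label{l_realize}
Let $V$ be a conical variety. If $V=\V(N)$ for a finite dg module $N$ over $\Lambda_\Delta\otimes_k\kb$, then $V$ is realizable over $R$.
\end{lemma}

\begin{proof}
The module $N$ is obtained by extension of scalars from a dg module $N'$ over a finite extension $k'$ of $k$. View $N'$ as a finite dg $\Lambda_\Delta$-module. The homology of $k[\chi]\otimes_kN'=k'[\chi]\otimes_{k'}N'$, with the twisted differential, has as annihilator in $k[\chi]$ the contraction of its annihilator in $k'[\chi]$. As $V$ is defined over $k$, it follows that $\V(N'\otimes_k\kb)=V$.

The assignment $b_J\mapsto e_J$ defines a map of dg $E$-algebras $G\to\Lambda_\Delta$. Indeed, it is multiplicative by the formula in \ref{c_taylor}, and it is a chain map because every $b_J$ occurring in a boundary of $G\otimes_Qk$ has $J\notin\Delta$. So $N'$ is a dg $G$-module. As $G\simeq\widehat R$, the complex $M=\widehat R\otimes^{\mathsf L}_GN'$ is isomorphic to $N'$ in the derived category of $E$. Its homology has finite length, so $M$ is an $R$-complex with finitely generated homology and $\widehat M\simeq M$. By \ref{c_basechange} and Lemma~\ref{l_koszul}(1), we have $\V_R(M)=V$.
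\end{proof}

To construct dg modules with a prescribed support, we use the following matroid.

\begin{chunk}\label{c_matroid}
Let $Z\subseteq\A^n$ be an irreducible closed cone. Let $\Omega$ be an algebraic closure of its function field, and let $\alpha=(\alpha_1,\ldots,\alpha_n)\in\Omega^n$ be its generic point. For $J\subseteq[n]$, let $\Omega_J$ be the algebraic closure in $\Omega$ of $\kb(\alpha_i:i\notin J)$, and set
\[
\rho(J)=|J|-\trdeg(\Omega/\Omega_J)\,.
\]
This is the rank function of a matroid on $[n]$, the dual of the algebraic matroid of $\alpha$; see \cite{Oxl}. Its rank is $\rho([n])=\codim Z$.

The number $\trdeg(\Omega/\Omega_J)$ is the dimension of a general fiber of the projection from $Z$ to $\A^n/W_J$. If $J$ is independent, that is, if $\rho(J)=|J|$, then a general point of $Z$ is isolated in its fiber. Therefore, \emph{if $Z$ is a component of an admissible set, then every independent set of its matroid is a face of $\Delta$.}
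\end{chunk}

The next lemma says that $Z$ is swept out by products of hypersurfaces.

\begin{lemma}\label{l_product}
Suppose that $n\ges1$ and that the matroid of $Z$ has no loops, and let $J_1,\ldots,J_\ell$ be its parallel classes. There are an algebraically closed field $\kb\subseteq\Omega'\subseteq\Omega$ and irreducible polynomials $h_j\in\Omega'[\chi_i:i\in J_j]$ such that $\alpha$ is a generic point, over $\Omega'$, of the zero set of $h_1,\ldots,h_\ell$.
\end{lemma}

\begin{proof}
Let $\alpha^j$ be the tuple of those $\alpha_i$ with $i\in J_j$. Since $\rho(J_j)=1$, it has transcendence degree $|J_j|-1$ over $\Omega_{J_j}$. Its ideal of relations over that field is therefore generated by an irreducible polynomial $h_j$, which we scale so that one coefficient equals $1$.

Let $i\neq j$, so that $\rho(J_i\cup J_j)=2$. The field $\Omega_{J_i}$ is the algebraic closure of $\Omega_{J_i\cup J_j}(\alpha^j)$. Hence the transcendence degree of $\alpha^j$ over $\Omega_{J_i\cup J_j}$ is
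\[
(|J_i|+|J_j|-2)-(|J_i|-1)=|J_j|-1\,.
\]
So $\alpha^j$ satisfies an irreducible polynomial over the algebraically closed field $\Omega_{J_i\cup J_j}$. That polynomial remains irreducible over $\Omega_{J_j}$, and thus it is a scalar multiple of $h_j$. It follows that the coefficients of $h_j$ lie in $\Omega_{J_i\cup J_j}\subseteq\Omega_{J_i}$. Therefore all the $h_j$ have coefficients in the algebraically closed field $\Omega'=\bigcap_i\Omega_{J_i}$.

The zero set of $h_1,\ldots,h_\ell$ over $\Omega'$ is a product of irreducible hypersurfaces, so it is irreducible of dimension $n-\ell$. It contains $\alpha$. The field $\Omega'(\alpha^1,\ldots,\alpha^{j-1})$ is contained in $\Omega_{J_j}$, so $\alpha^j$ has transcendence degree at least $|J_j|-1$ over it. Summing over $j$ shows that $\alpha$ has transcendence degree at least $n-\ell$ over $\Omega'$. Hence $\alpha$ is a generic point.
\end{proof}

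\begin{proposition}\label{p_construct}
Let $Z\subseteq\A^n$ be an irreducible closed cone. There is a finite dg $\Lambda$-module $N$ with $\V(N)=Z$ such that $e_ie_{i'}N=0$ whenever $\rho(\{i,i'\})<2$.
\end{proposition}

\begin{proof}
If $i$ is a loop, then $\alpha_i$ is transcendental over the other coordinates, so $Z$ is the product of the $i$th axis with a cone in $\A^{n-1}$. The matroid of that cone is obtained by deleting $i$. We may solve the problem for that cone and let $e_i$ act as zero. When $n=0$ we take $N=\kb$. So we may assume that Lemma~\ref{l_product} applies.

\emph{Step 1: a complete family.} Write $h_j=\sum_vc_{jv}\chi^v$. Let $u,s_1,\ldots,s_\ell$ be indeterminates, and let $\Gamma$ be the $\kb$-subalgebra of $\Omega'[u,s_1,\ldots,s_\ell]$ generated by the elements $\gamma_{jv}=c_{jv}u^{|v|}s_j$. It is multigraded by the degrees in $s_1,\ldots,s_\ell$, and it has a homological grading with $|u|=2$ and $|s_j|=0$. Set
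\[
\tilde h_j=\sum_v\gamma_{jv}\chi^v=s_jh_j(u\chi)\in\Gamma[\chi_1,\ldots,\chi_n]\,.
\]
The domain $\Gamma$ is the multihomogeneous coordinate ring of an integral subvariety $X$ of a product of $\ell$ projective spaces. Let $Y\subseteq X\times\A^n$ be the zero scheme of $\tilde h_1,\ldots,\tilde h_\ell$. We claim that the image of $Y$ in $\A^n$ is $Z$.

The $\tilde h_j$ involve disjoint sets of variables $\chi_i$, and none of them vanishes identically on a fiber over $X$. So $Y$ is a fiber product over $X$ of flat families of hypersurfaces. Thus $Y$ is flat over $X$, and its generic fiber is dense. After extending scalars to $\Omega'(u)$, the generic fiber is the zero set of $h_1,\ldots,h_\ell$ scaled by $u^{-1}$. By Lemma~\ref{l_product}, the forms that vanish on $Z$ vanish on this fiber, so $Y$ maps into $Z$. The fiber also contains the point $u^{-1}\alpha$, which lies over the generic point of $Z$. As $X$ is projective, the image of $Y$ is closed, and the claim follows.

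\emph{Step 2: a strand of a Koszul complex.} Let $H$ be the total Koszul homology of $\tilde h_1,\ldots,\tilde h_\ell$ over $\Gamma[\chi]$. It is a finitely generated multigraded $\Gamma[\chi]$-module. Write $H_{(t)}$ and $\Gamma_{(t)}$ for the components of multidegree $(t,\ldots,t)$. We claim that the $\cS$-module $H_{(t)}$ has support $Z$ for $t\gg0$.

A point of $Y$ lying over $b\in Z$ gives, by evaluation, an $\cS$-linear surjection from $(\Gamma[\chi]/(\tilde h_1,\ldots,\tilde h_\ell))_{(t)}$ onto the residue field at $b$. So the support of $H_{(t)}$ contains $Z$. Conversely, let $\mathfrak a\subseteq\cS$ be the ideal of $Z$. By Step 1 and the Nullstellensatz, $\mathfrak a\Gamma_{(1)}$ lies in the radical of $(\tilde h_1,\ldots,\tilde h_\ell)$. Hence $\mathfrak a^p\Gamma_{(p)}H=0$ for some $p$. For $t\gg0$ we have $H_{(t)}=\Gamma_{(p)}H_{(t-p)}$, so $\mathfrak a^pH_{(t)}=0$. Fix such a $t$.

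\emph{Step 3: linearization.} We use Higman's trick \cite{Hig} to replace each $\tilde h_j$ by a matrix of degree at most one in the $\chi_i$. Let $N_j$ be the free $\Gamma$-module with basis elements $m_v$ and $m'_v$, where $\chi^v$ runs over the monomials of degree at most $\deg h_j$ in the variables indexed by $J_j$. Give $m_v$ homological degree $-2|v|$ and $m'_v$ homological degree $1-2|v|$. Give $m'_0$ the multidegree of $s_j$, and give all other basis elements multidegree zero. For each $v\neq0$, choose a factorization $\chi^v=\chi_{i(v)}\chi^{v^-}$. Define $\Gamma$-linear operators $\del$ and $e_i$, for $i\in J_j$, by
\[
\del m'_0=\sum_v\gamma_{jv}m_v\,,\qquad\del m'_v=m_v\,,\qquad e_{i(v)}m'_v=-m_{v^-}\qquad(v\neq0)\,,
\]
with all other values on the basis equal to zero. These operators preserve the multidegree and have homological degrees $-1$ and $1$. The composite of any two of them is zero.

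On $\cS\otimes_{\kb}N_j$, the twisted differential sends $m'_v$ to $m_v-\chi_{i(v)}m_{v^-}$ for $v\neq0$. These elements and their images span a contractible subcomplex, and the quotient is the Koszul complex on $\tilde h_j$ over $\Gamma[\chi]$. So $\cS\otimes_{\kb}N_j$ is homotopy equivalent to that Koszul complex. Now set
\[
N=(N_1\otimes_\Gamma\cdots\otimes_\Gamma N_\ell)_{(t)}\,,
\]
with $e_i$ acting through the factor $N_j$ for which $i\in J_j$. This is a finite dg $\Lambda$-module, and $e_ie_{i'}N=0$ whenever $i$ and $i'$ are parallel. Moreover $\HH(\cC(N))\cong H_{(t)}$, so $\V(N)=Z$ by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (1) follows from Lemma~\ref{l_nonface} and Theorem~\ref{t_obstruction}(1), applied to $N_M$.

(2) Let $V$ be an admissible linear subspace defined over $k$, and set $N=\bigwedge(\Lambda_1/V)$ with zero differential. Multiplication by $e_a$ on $N$ is exact if and only if $a\notin V$, so $\V(N)=V$. If $J\notin\Delta$, then $W_J\cap V\neq0$ by admissibility, so $e_JN=0$. Thus $V$ is realizable by Lemma~\ref{l_realize}. In particular, for each $J\in\Delta$ the subspace $\cV(\chi_j:j\in J)$ is realizable, and this gives a support of dimension $n-\nu$. Conversely, let $Z$ be a component of a support. By (1) and \ref{c_matroid}, a basis of its matroid is a face of $\Delta$ with $\codim Z$ elements. So $\codim Z\les\nu$.

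(3) Let $V$ be an admissible conical variety. For each component $Z$ of $V$, let $N_Z$ be the dg module of Proposition~\ref{p_construct}. If $\{i,i'\}\notin\Delta$, then this pair is dependent by \ref{c_matroid}, so $e_ie_{i'}N_Z=0$. As $\Delta$ is flag, $\bigoplus_ZN_Z$ is a dg module over $\Lambda_\Delta\otimes_k\kb$. Its support is $V$, so Lemma~\ref{l_realize} applies.
\end{proof}

\begin{example}
Let $k=\kb$ and $R=k[\![x,y,z,w]\!]/(x^2,xy,yz,zw,w^2)$. Here $\cid(R)=2$, and \cite[Example~5.5]{BGP25} asks whether there is a support of dimension $2$. The maximal induced matchings are $\{1,4\}$, $\{1,5\}$, $\{2,5\}$, and $\{3\}$. So $\nu=2$, every support has dimension at least $3$, and the answer is no.

We can list all supports. For a component of codimension two, elements of distinct parallel classes span edges of $\Delta$. As $\Delta$ contains no three-cycle, there are exactly two classes. The proof of Lemma~\ref{l_product} then shows that the component is cut out by two forms, one in the variables of each class. So the realizable varieties are $\A^5$ and the finite unions of conical hypersurfaces and of subspaces
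\[
\cV(\chi_1,\lambda\chi_4+\mu\chi_5)\qquad\text{or}\qquad\cV(\chi_5,\lambda\chi_1+\mu\chi_2)\,.
\]
\end{example}

\begin{example}
Let $1\les h\les n$ and $I=(x_1y_1,\ldots,x_1y_{n-h+1},x_2^2,\ldots,x_h^2)$. Then $\height(I)=\nu=h$. So the bound in Theorem~\ref{thmA}(1) is attained for all possible values of $n$ and $\height(I)\ges1$.
\end{example}

\section{Realizability and small Cohen--Macaulay modules}\label{s_smallcm}

In this section $R$ is the artinian ring of Theorem~\ref{thmC}, and $\cS_0=k[\chi_1,\ldots,\chi_m]$. The last $r$ relations of $R$ are the squarefree monomials of degree $c+1$. Hence every subset of $[m]$ with at most $c$ elements is an induced matching.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $J\notin\Delta$. If $J\not\subseteq[m]$, then the intersection of $V\times\A^r$ with a translate of $W_J$ is a union of lines. If $J\subseteq[m]$, then $|J|>c$, so every component of such an intersection has positive dimension. Thus $V\times\A^r$ is admissible.

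Next we show that every subspace of dimension $c+1$ is negligible. Write $f_i=\sum c_{ij}x_j$ with $c_{ij}\in\m$, and form $K^Q$ on $x_1,\ldots,x_m$. The map of dg $k$-algebras $\Lambda\to E\otimes_QK^Q$ that sends $e_i$ to $e_i-\sum c_{ij}y_j$ is a section of the projection onto $\Lambda$. It makes
\[
A\longleftarrow G\otimes_QK^Q\longrightarrow R\otimes_QK^Q
\]
into quasi-isomorphisms of dg $\Lambda$-algebras. In the last algebra, $\Lambda_1$ maps into $\m(R\otimes_QK^Q)$. Since $\m^{c+1}R=0$, every product of $c+1$ elements of $\Lambda_1$ maps to zero, as needed.

Suppose that $V\times\A^r=\V_R(M)$. By Theorem~\ref{t_obstruction}(2), the graded module $\HH(\cC(N_M))$ is Cohen--Macaulay with support $V\times\A^r$. The elements $\chi_{m+1},\ldots,\chi_n$ are part of a system of parameters for it. The quotient by these elements is a graded Cohen--Macaulay $\cS_0$-module with support $V$.

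Conversely, let $X$ be a finitely generated graded Cohen--Macaulay $\cS_0$-module with support $V$, where now each $\chi_i$ has internal degree one. Then $X$ has projective dimension $c$. Let $L=X\otimes_k\bigwedge k^m$ be its Koszul complex. The differential is $\del=\sum\chi_i\iota_i$, where $\iota_i$ denotes contraction with the $i$th coordinate. Let $e_i$ act as $-\iota_i$ for $i\les m$. Then $\cS_0\otimes_kL$, with the twisted differential, is the Koszul complex of $\cS_0\otimes_kX$ on the regular sequence $1\otimes\chi_i-\chi_i\otimes1$. So it is a free resolution of $X$.

The homology $\HH(L)=\Tor^{\cS_0}(X,k)$ is finite dimensional and vanishes above Koszul degree $c$. Choose a graded complement $L'_c$ to the boundaries in $L_c$, and let $N$ be the part of
\[
L_0\oplus\cdots\oplus L_{c-1}\oplus L'_c
\]
of internal degree at most $t$. The operators $\del$ and $e_i$ lower the Koszul degree and do not raise the internal degree, so they preserve $N$. For $t\gg0$ the inclusion $N\subseteq L$ is a quasi-isomorphism. By the graded Nakayama lemma, so is the inclusion of twisted complexes $\cS_0\otimes_kN\subseteq\cS_0\otimes_kL$.

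Assign homological degree $p-2p'$ to elements of Koszul degree $p$ and internal degree $p'$, and let $e_i$ act as zero for $i>m$. Then $N$ is a finite dg $\Lambda$-module with $\V(N)=V\times\A^r$. Any product of $c+1$ of the $e_i$ kills $N$, so $N$ is a $\Lambda_\Delta$-module. By Lemma~\ref{l_realize}, the variety $V\times\A^r$ is realizable.

Finally, suppose that $k$ has characteristic $p>0$. Let $X$ be as above, and let $\mathfrak a$ be the ideal of $V$. For $e\gg0$, the restriction of $X$ along the $e$th power of the Frobenius map is killed by $\mathfrak a$. It is finitely generated, as $k$ is perfect, and it is still Cohen--Macaulay. Sorting degrees modulo $p^e$ decomposes it into graded modules, and any nonzero summand is maximal Cohen--Macaulay over $\cS_0/\mathfrak a$. Conversely, a nonzero maximal Cohen--Macaulay module over the domain $\cS_0/\mathfrak a$ has support $V$.
\end{proof}

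\section{The support variety of a ring}\label{s_rings}

Throughout this section $k=\kb$. We use the description of supports by hypersurfaces recalled in \ref{c_model}.

\begin{chunk}\label{c_basic}
We need the basic element theorem of Eisenbud and Evans~\cite{EE}, in the following form; see also \cite{Bru76}. Let $X$ be a module over a noetherian ring, generated by $x_1,\ldots,x_s$. Suppose that $X_\p$ requires more than $t$ generators for each prime $\p$ of height at most $t$. Then there is an element $x=x_1+\sum_{i\ges2}c_ix_i$ that is a minimal generator of $X_\p$ for each such $\p$.
\end{chunk}

The proof of the next lemma follows Bruns's construction of three-generated ideals \cite{Bru76}.

\begin{lemma}\label{l_ideal}
Let $V\neq\{0\}$ be a conical variety in $\A^m$, and let $r\ges3$. There are a complete intersection $C=Q_0/(f_1,\ldots,f_m)$, minimally presented over a power series ring $Q_0$ over $k$, and a proper ideal $J\subseteq C$ with exactly $r$ minimal generators, such that $\V_C(C/J)=V$.
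\end{lemma}

\begin{proof}
Let $Q_0$ have $4m$ variables, and set $f_i=x_{i1}x_{i2}+x_{i3}x_{i4}$. Then $C$ is a Gorenstein normal domain that is regular at all primes of height at most two. By \cite{AI07,Ber} there is a finitely generated $C$-module $M$ with $\V_C(M)=V$. A free $C$-module has finite projective dimension over each $Q_0/(f_a)$ with $a\neq0$. So if one term of a short exact sequence is free, then the other two have the same support away from the origin. Passing to a syzygy and adding a free module, we may assume that $M$ is maximal Cohen--Macaulay of rank at least two.

Then $M$ is free at primes of height at most two, and has depth at least two at all other primes. If its rank exceeds two, apply \ref{c_basic} with $t=2$ and replace $M$ by $M/Cx$. This preserves both properties and the support. So we may assume that $M$ is reflexive of rank two.

There is then an exact sequence $0\to M\to C^s\to X\to0$ with $X$ torsion-free and $s\ges3$. If $s>3$, apply \ref{c_basic} with $t=1$ to the images in $X$ of a basis of $C^s$. The quotient $X/Cx$ is free at primes of height at most one and has positive depth at all other primes, so it is torsion-free. Since $x$ lifts to a basis element of $C^s$ and $Cx\cong C$, we obtain an exact sequence $0\to M\to C^{s-1}\to X/Cx\to0$. Thus we may assume $s=3$. Now $X$ has rank one, so it is isomorphic to an ideal $J$ with at most three generators. This ideal is proper because $V\neq\{0\}$, and $\V_C(C/J)=V$.

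Finally, adjoining a new variable to both $Q_0$ and $J$ increases the number of generators of $J$ by one. It does not affect whether $C/J$ has finite projective dimension over $Q_0/(f_a)$. So we can arrange that $J$ has exactly $r$ minimal generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Take $C$ and $J$ as in Lemma~\ref{l_ideal}, and lift minimal generators of $J$ to elements $g_1,\ldots,g_r$ of $Q_0$. Set $Q=Q_0[\![y]\!]$ and
\[
R=Q/(f_1,\ldots,f_m,yg_1,\ldots,yg_r)\,.
\]
Reducing first modulo $y$ and then modulo $f_1,\ldots,f_m$ shows that these relations are minimal. There is an exact sequence of $R$-modules
\[
0\longrightarrow(C/J)[\![y]\!]\xrightarrow{\ y\ }R\longrightarrow C\longrightarrow0\,.
\]
For each of the two outer terms $X$, the elements $yg_j$ lie in $\m\ann_Q(X)$. Let $(a,b)\in\A^m\times\A^r$ with $a\neq0$. By Lemma~\ref{l_koszul}(2), the point $(a,b)$ lies in $\V_R(X)$ if and only if $(a,0)$ does, that is, if and only if $X$ has infinite projective dimension over $Q/(f_a)$. For $X=C$ this never happens. For $X=(C/J)[\![y]\!]$ it happens exactly when $a\in V$.

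The exact sequence now shows that $\V_R(R)$ and $V\times\A^r$ agree outside $\{0\}\times\A^r$. Since $V$ is a nonzero cone, $\{0\}\times\A^r$ lies in the closure of $(V\smallsetminus\{0\})\times\A^r$. As $\V_R(R)$ is closed, it equals $V\times\A^r$.
\end{proof}

\begin{thebibliography}{FFK+26}

\bibitem[And18]{And} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem[Ang26]{Ang} C.~Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[Avr89]{Avr} L.~L. Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem[AI07]{AI07} L.~L. Avramov and S.~B. Iyengar, \emph{Constructing modules with prescribed cohomological support}, Illinois J. Math. \textbf{51} (2007), 1--20.

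\bibitem[AI18]{AI18} L.~L. Avramov and S.~B. Iyengar, \emph{Restricting homology to hypersurfaces}, in: Geometric and topological aspects of the representation theory of finite groups, Springer Proc. Math. Stat. 242, Springer, 2018, 1--23.

\bibitem[Ber07]{Ber} P.~A. Bergh, \emph{On support varieties for modules over complete intersections}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3795--3803.

\bibitem[BGP24]{BGP24} B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{Bounds on cohomological support varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024); arXiv:2210.15574.

\bibitem[BGP25]{BGP25} B.~Briggs, E.~Grifo, and J.~Pollitz, \emph{The embedded deformation problem for monomial ideals}, arXiv preprint, June 2025.

\bibitem[Bru76]{Bru76} W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976), 429--439.

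\bibitem[Bru93]{Bru93} W.~Bruns, \emph{On the Koszul algebra of a local ring}, Illinois J. Math. \textbf{37} (1993), 278--283.

\bibitem[EE73]{EE} D.~Eisenbud and E.~G. Evans, Jr., \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra \textbf{27} (1973), 278--305.

\bibitem[FFK+26]{FFK} K.~Fagerstrom, J.~Faur, B.~Katz, K.~Mohana Sundaram, S.~Stern, and R.~Watson, \emph{Cohomological support varieties for monomial ideals}, arXiv:2605.29103.

\bibitem[Gin26]{Gin} M.~Gintz, \emph{Cohomological support varieties of certain monomial ideals}, arXiv:2602.16431.

\bibitem[Hig40]{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem[Hoc75]{Hoc75} M.~Hochster, \emph{Topics in the homological theory of modules over commutative rings}, CBMS Regional Conf. Ser. in Math. 24, Amer. Math. Soc., 1975.

\bibitem[Hoc83]{Hoc83} M.~Hochster, \emph{Canonical elements in local cohomology modules and the direct summand conjecture}, J. Algebra \textbf{84} (1983), 503--553.

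\bibitem[Jor02]{Jor} D.~A. Jorgensen, \emph{Support sets of pairs of modules}, Pacific J. Math. \textbf{207} (2002), 393--409.

\bibitem[Ope26]{OAI} OpenAI, \emph{A complete local domain without a small Cohen--Macaulay module}, preprint, 2026, github.com/openai/math.

\bibitem[Oxl11]{Oxl} J.~Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Pol19]{Pol19} J.~Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.

\bibitem[Pol21]{Pol21} J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, Math. Z. \textbf{299} (2021), 2063--2101.

\bibitem[Tay66]{Tay} D.~K. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\end{thebibliography}

\end{document}
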